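\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PN}{\mathbb{C}P^N}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Widim}{\mathrm{Widim}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dfs}{d_{\mathrm{FS}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Brody curves on covering surfaces and mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean dimension of the space of Lipschitz holomorphic maps to $\PN$ from an infinite Galois covering of a compact Riemann surface of genus $g$. For amenable coverings it equals $2(N+1)\rho-2N(g-1)$, where $\rho$ is the maximal energy density, provided that $\rho\geq 2g-2$ and the Lipschitz constant avoids a countable set. Neither restriction can be dropped. The flat case $g=1$ is the known formula for Brody curves. For the hyperbolic plane we determine the maximal sofic mean dimension for every $N$ and every Lipschitz constant. The lower bounds come from a nonlinear version of Gromov's width inequality and require no transversality.
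\end{abstract}

\section{Introduction}

\subsection{Main results}
Let $\omega$ be the Fubini--Study form on $\PN$, normalized so that a line has area one. For a holomorphic map $f$ from a surface with a conformal metric, define $|df|$ by $f^*\omega=|df|^2dA$. The Brody curves, that is, the holomorphic maps $f:\C\to\PN$ with $|df|\leq1$, form a compact space $\M(\PN)$ on which $\C$ acts. Let $e(\PN)$ be the supremum of their energy per unit area, and let $e(\PN)_{ell}$ be the supremum over doubly periodic curves. Tsukamoto \cite{T1} proved
\[
2(N+1)\,e(\PN)_{ell}\leq\dim(\M(\PN):\C)\leq 4N\,e(\PN).
\]
Matsuo--Tsukamoto \cite{MT} and Tsukamoto \cite{T3} sharpened this to
\begin{equation}\label{plane}
\dim(\M(\PN):\C)=2(N+1)\,e(\PN).
\end{equation}
(They use another definition of energy density, with the same supremum \cite{T2}.) Recently Liu, Wang and Wu \cite{LWW} studied general projective targets and proved Gromov's conjecture on rational curves.

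In all of these results the domain is the plane. Gromov \cite{Gr} also considered other domains with a cocompact amenable group, and estimated the mean dimension up to constant factors. We extend the exact formula (\ref{plane}) to coverings of compact Riemann surfaces.

Let $X$ be a compact Riemann surface of genus $g\geq1$ with a smooth conformal metric. Let $S\to X$ be a connected unramified Galois covering with infinite deck group $\Gamma$ and fundamental domain $D$. The group $\Gamma$ acts by $\gamma f=f\circ\gamma^{-1}$ on the compact space
\[
\M_\lambda=\{f:S\to\PN\mid f\text{ is holomorphic and }|df|\leq\lambda\}.
\]
For an invariant probability measure $\mu$ on $\M_\lambda$ put
\[
\rho(\mu)=\int\!\!\int_D|df|^2\,dA\,d\mu(f),\qquad \rho(\lambda)=\sup_\mu\rho(\mu).
\]
The function $\rho(\lambda)$ is nondecreasing. It tends to infinity with $\lambda$, since $X$ has meromorphic functions of arbitrarily large degree. We write $\rho(\lambda-)$ for its left limit.

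\begin{theorem}\label{amenable}
Suppose that $\Gamma$ is amenable. Put $\rho_*=g-1$ if $N=1$, and $\rho_*=2g-2$ if $N\geq2$. Then for every $\lambda>0$,
\begin{align*}
\dim(\M_\lambda:\Gamma)&\geq 2(N+1)\rho(\lambda-)-2N(g-1),\\
\dim(\M_\lambda:\Gamma)&\leq 2(N+1)\max\{\rho(\lambda),\rho_*\}-2N(g-1).
\end{align*}
In particular, for all but countably many $\lambda$ with $\rho(\lambda)\geq\rho_*$,
\begin{equation}\label{formula}
\dim(\M_\lambda:\Gamma)=2(N+1)\rho(\lambda)-2N(g-1).
\end{equation}
\end{theorem}

For the flat plane and a lattice $\Gamma$ we have $\rho_*=0$ and $\rho(\lambda)=\lambda^2|\C/\Gamma|\,e(\PN)$. So Theorem \ref{amenable} contains (\ref{plane}), and with it the theorem of \cite{T1}.

Next let $S=\HH$ be the hyperbolic plane, always with the metric of curvature $-1$. For $N=1$ the union of the spaces $\M_\lambda$ is the class of normal meromorphic functions. The group $\Gamma$ is not amenable, and $\dim(\M_\lambda:\Gamma)$ now denotes Li's sofic mean dimension \cite{Li}, maximized over sofic approximations. If $\{u_j\}$ is an orthonormal basis of the square integrable holomorphic sections of $f^*T\PN$, put $B_f=\sum|u_j|^2$. Then
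\[
h(\mu)=\int\!\!\int_DB_f\,dA\,d\mu(f)
\]
is the von Neumann dimension of the space of infinitesimal deformations. Let $h(\lambda)$ be its supremum over the invariant measures on $\M_\lambda$.

\begin{theorem}\label{hyperbolic}
If $S=\HH$, then $\dim(\M_\lambda:\Gamma)=2h(\lambda)$ for every $N\geq1$ and every $\lambda>0$.
\end{theorem}

This leads to the following explicit values.

\begin{theorem}\label{explicit}
Let $S=\HH$. If $N=1$, then for every $\lambda>0$,
\[
\dim(\M_\lambda:\Gamma)=\max\{0,\ 4\rho(\lambda)-2(g-1)\}.
\]
For any $N$, formula (\ref{formula}) holds whenever $\rho(\lambda)\geq g-1$, and the mean dimension is zero whenever $\rho(\lambda)\leq(g-1)/2$.
\end{theorem}

Since $X$ has area $4\pi(g-1)$, the mean dimension vanishes for $\lambda^2\leq1/(8\pi)$. It is positive for large $\lambda$. No such transition occurs on the flat plane.

\subsection{Remark on the method}
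The lower bounds of \cite{T1,MT} use the implicit function theorem, with a right inverse of $\dbar$ obtained from positive curvature. For $g\geq2$ positive energy does not give such an inverse, and deformations may be obstructed. We instead describe the deformations by finitely many \emph{quadratic} equations on finite coverings of $X$. We then show that the solution set of any such system has nearly the expected width (Proposition \ref{width}).

Several ingredients are borrowed. The upper bound follows the strategy of \cite{T3}, which combines metric mean dimension \cite{LW} with linearization. The passage to finite coverings is modelled on L\"uck \cite{Lu}. Invariant measures and measurable families of subbundles are also used in \cite{LWW}.

\subsection{Remark on what is not proved}
Section 6 shows that (\ref{formula}) can fail at a discontinuity of $\rho$, and that $2g-2$ is the best threshold independent of $N$. Below the threshold we obtain only bounds for amenable coverings. We do not treat non-amenable coverings other than $\HH$, and we do not determine the numerical value of $e(\PN)$.

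\subsection{Organization of the paper}
Section 2 recalls mean dimension and states the width inequality, which is proved in the Appendix. Section 3 deduces the theorems from four propositions. These are proved in Sections 4 and 5. Section 6 contains the examples.

\section{Review of mean dimension}

A continuous map on a metric space is an \emph{$\eps$-embedding} if its fibers have diameter at most $\eps$. For a compact metric space $(Y,d)$, $\Widim_\eps(Y,d)$ is the least dimension of a finite polyhedron that receives an $\eps$-embedding of $Y$. Polyhedra are absolute neighborhood retracts. So if $Y$ lies in a larger metric space, an $\eps$-embedding of $Y$ extends to a $2\eps$-embedding of a neighborhood of $Y$. The same holds when diameters are measured with a continuous pseudometric.

Gromov \cite[p.~333]{Gr} proved that a ball of radius $r$ in a normed space of real dimension $n$ has $\Widim_\eps=n$ for $\eps<r$. We need a nonlinear version. Let $\mathbb D^m\subset\C^m$ be the closed unit polydisc, with the distance $|z-z'|/\sqrt m$, where $|\cdot|$ is the Euclidean norm.

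\begin{proposition}\label{width}
For every $\eta>0$ there is $\eps>0$, independent of $m$ and $k$, with the following property. If $Z\subset\C^m$ is the common zero set of $m-k$ polynomials of degree at most two and $0\in Z$, then
\[
\Widim_\eps(Z\cap\mathbb D^m)\geq 2k-\eta m-1.
\]
\end{proposition}

We give $\M_\lambda$ the compatible metric $d(f,f')=\max_D\dfs(f,f')$, taking $D$ compact with nonempty interior. Let $\M\subset\M_\lambda$ be closed and invariant. For finite $\Omega\subset\Gamma$ put $d_\Omega(f,f')=\max_{\gamma\in\Omega}d(\gamma f,\gamma f')$. If $\Gamma$ is amenable, then
\[
\dim(\M:\Gamma)=\sup_{\eps>0}\ \lim_\Omega\frac{\Widim_\eps(\M,d_\Omega)}{|\Omega|},
\]
where $\Omega$ becomes more and more invariant \cite{Gr,LW}.

A \emph{sofic approximation} $\Sigma$ is a sequence of maps $\sigma_i:\Gamma\to\mathrm{Sym}(n_i)$, with $n_i\to\infty$, which is asymptotically multiplicative and asymptotically free in the normalized Hamming distance. Let $\Map_i(\Omega,\delta)$ be the set of $\varphi\in\M^{n_i}$ such that
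\[
\frac1{n_i}\sum_{a=1}^{n_i}d\big(\varphi(\sigma_i(\gamma)a),\gamma\varphi(a)\big)^2\leq\delta^2\qquad(\gamma\in\Omega).
\]
It carries the distance $d_\infty(\varphi,\varphi')=\max_ad(\varphi(a),\varphi'(a))$. Set
\[
\dim_\Sigma(\M:\Gamma)=\sup_{\eps>0}\ \inf_{\Omega,\delta}\ \limsup_{i\to\infty}\frac{\Widim_\eps(\Map_i(\Omega,\delta),d_\infty)}{n_i},
\]
and $\dim(\M:\Gamma)=\sup_\Sigma\dim_\Sigma(\M:\Gamma)$. For infinite amenable $\Gamma$, every $\dim_\Sigma$ equals the previous mean dimension \cite[Theorem 3.1]{Li}.

Let $\mathcal N_i(\Omega,\delta,\eps)$ be the maximal size of an $\eps$-separated subset of $\Map_i(\Omega,\delta)$, and put $s(\eps)=\inf_{\Omega,\delta}\limsup_in_i^{-1}\log\mathcal N_i(\Omega,\delta,\eps)$. By \cite[Section 6]{Li},
\begin{equation}\label{metric}
\dim_\Sigma(\M:\Gamma)\leq\liminf_{\eps\to0}\frac{s(\eps)}{|\log\eps|}.
\end{equation}

\section{Proof of the main theorems}

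From now on, either $\Gamma$ is amenable or $S=\HH$. Let $\mu$ be an invariant probability measure on $\M_\lambda$. We write $L$ and $T$ for the families of bundles $f^*\mathcal O(1)$ and $f^*T\PN$, and $K$ for the canonical bundle. Bundles on $X$ are identified with their pull-backs. All these bundles have bounded geometry, uniformly in $f$.

An equivariant measurable family $\mathcal H$ of closed subspaces of $L^2$ sections, with orthogonal projections $P_f$, has the von Neumann dimension
\[
\dim_\mu\mathcal H=\int\tr(1_DP_f1_D)\,d\mu(f).
\]
It vanishes only if $\mathcal H=0$ almost surely. For a bounded equivariant operator $Q$ on $\mathcal H$ we have the rank formula $\dim_\mu\mathcal H=\dim_\mu\ker Q+\dim_\mu\overline{Q\mathcal H}$.

Let $H(E)$ denote the $L^2$ holomorphic sections of a family $E$, and put
\[
h^0(E)=\dim_\mu H(E),\qquad h^1(E)=h^0(K\otimes E^*).
\]
Thus $h(\mu)=h^0(T)$. For families of bounded geometry, the $L^2$ index theorem \cite{At,Co} states that
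\begin{equation}\label{RR}
h^0(E)-h^1(E)=\deg E-(g-1)\operatorname{rank}E,
\end{equation}
where $\deg E$ is the mean integral of the first Chern form over $D$. We have $\deg L=\rho(\mu)$ and $\deg T=(N+1)\rho(\mu)$.

Fix a Hermitian holomorphic line bundle $A$ on $X$ with sections $s_1,s_2$ that have simple zeros and no common zero. We take its curvature so large, in terms of $\lambda$, that the Weitzenb\"ock formula
\begin{equation}\label{weitz}
\dbar\dbar^*=\tfrac12\nabla^*\nabla+R\quad\text{holds with }R\geq1
\end{equation}
on $(0,1)$-forms with values in $A$, $T\otimes A$ or $T\otimes A^2$. We require the same for the bundles $T_i$ of Section 4.3, whose curvature is also bounded in terms of $\lambda$.

A \emph{subbundle} $F\subset T$ means an equivariant measurable family of holomorphic subbundles, with the induced metric. Its curvature may be unbounded. Put
\[
\chi(F)=2h^0(F\otimes A)-h^0(F\otimes A^2).
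\]
By (\ref{RR}) and (\ref{weitz}),
\begin{equation}\label{chiT}
\chi(T)=(N+1)\rho(\mu)-N(g-1).
\end{equation}
The next two propositions are the core of the paper. They are proved in Section 5.

\begin{proposition}\label{upper}
For closed invariant $\M\subset\M_\lambda$ we have $\dim(\M:\Gamma)\leq2\sup h(\mu)$, where $\mu$ runs over the invariant measures on $\M$.
\end{proposition}

\begin{proposition}\label{lower}
Let $\lambda'<\lambda$, let $\mu$ be an ergodic measure on $\M_{\lambda'}$, and let $F\subset T$ be a subbundle. Then $\dim(\M_\lambda:\Gamma)\geq2\chi(F)$.
\end{proposition}

The other two concern only the linear theory. They are proved in Section 4.

\begin{proposition}\label{clifford}
Let $\mu$ be ergodic and let $M=L$ or $L^{\otimes2}$. Then
\[
h^0(M)\leq\max\{\deg M-(g-1),\ \tfrac12\deg M\}.
\]
If $S=\HH$, then $h^0(M)=\max\{\deg M-(g-1),0\}$.
\end{proposition}

\begin{proposition}\label{disc}
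Let $S=\HH$.

(i) For every ergodic $\mu$ there is a subbundle $F\subset T$ with $\chi(F)\geq h(\mu)$.

(ii) $h(\lambda-)=h(\lambda)$ for every $\lambda>0$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{amenable}, \ref{hyperbolic} and \ref{explicit}]
Both $\rho(\mu)$ and $h(\mu)$ are integrals against $\mu$, so their suprema can be taken over ergodic measures. Theorem \ref{hyperbolic} follows at once from Propositions \ref{upper}, \ref{lower} and \ref{disc}. The lower bound of Theorem \ref{amenable} follows from Proposition \ref{lower} with $F=T$ and from (\ref{chiT}).

The Euler sequence embeds $T^*$ in $(L^{-1})^{\oplus(N+1)}$, so $h^1(T)\leq(N+1)h^1(L)$. Hence (\ref{RR}) gives
\begin{equation}\label{euler}
(N+1)\rho(\mu)-N(g-1)\leq h(\mu)\leq(N+1)h^0(L)+g-1.
\end{equation}
Also $T$ embeds in $\Lambda^2\C^{N+1}\otimes L^{\otimes2}$, and $T=L^{\otimes2}$ when $N=1$.

For ergodic $\mu$, Proposition \ref{clifford} gives
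\[
h^0(M)\leq\max\{\deg M,2g-2\}-(g-1).
\]
For $N\geq2$ we take $M=L$ and use (\ref{euler}). For $N=1$ we take $M=L^{\otimes2}$. In both cases
\[
h(\mu)\leq(N+1)\max\{\rho(\mu),\rho_*\}-N(g-1).
\]
With Proposition \ref{upper} this proves Theorem \ref{amenable}.

Now let $S=\HH$. If $N=1$, then $h(\mu)=\max\{2\rho(\mu)-(g-1),0\}$. For any $N$, the upper bound in (\ref{euler}) equals $(N+1)\max\{\rho(\mu),g-1\}-N(g-1)$. Finally, $\rho(\mu)\leq(g-1)/2$ gives $h^0(L^{\otimes2})=0$ and hence $h(\mu)=0$. So Theorem \ref{explicit} follows from Theorem \ref{hyperbolic}.
\end{proof}

\section{Analytic preliminaries}

Holomorphic sections of bundles of bounded curvature satisfy the mean value inequality
\begin{equation}\label{mean}
|v(z)|^2\leq C\int_{B(z,1)}|v|^2\,dA.
\end{equation}
So $L^2$ holomorphic sections are bounded and tend to zero at infinity. If $P\subset X$ is finite and $\tilde P\subset S$ is its preimage, then evaluation on $\tilde P$ is a bounded map into $\ell^2$.

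\subsection{Special line bundles}
\begin{proof}[Proof of Proposition \ref{clifford}]
If $h^0(M)$ or $h^1(M)$ vanishes, both claims follow from (\ref{RR}). Suppose that both are positive. By ergodicity, $H(M)$ and $H(K\otimes M^{-1})$ are then nonzero almost surely.

If $S=\HH$, identify $S$ with the unit disc. The product of two nonzero sections is a nonzero holomorphic form $q(z)dz$ with
\[
\int|q|\,(1-|z|^2)^{-1}dxdy<\infty.
\]
This is impossible, because the circular means of $|q|$ are nondecreasing.

In general we claim that $h^0(M)+h^1(M)\leq g-1$. Together with (\ref{RR}) this gives $h^0(M)\leq\frac12\deg M$.

The maximum principle gives $h^0(\mathcal O)=0$, so $h^0(K)=g-1$. Choose a set $P\subset X$ of $2g-1$ points. The bundle $K(-P)$ has a metric of negative curvature, so the maximum principle also shows that $H(K)\to\ell^2(\tilde P)$ is injective.

Let $\mathcal H$ be the closure of its image, and let $Y\subset\tilde P$ be the determinantal random set defined by the projection onto $\mathcal H$. It is invariant and mixing, with $g-1$ points per fundamental domain on average. By Lyons \cite[Theorem 7.11]{Ly}, almost surely no nonzero element of $\mathcal H$ vanishes on $Y$.

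If the claim fails, choose $p\in(0,1)$ with
\[
p(g-1)<h^0(M),\qquad(1-p)(g-1)<h^1(M).
\]
Split $Y=Y_0\sqcup Y_1$ by placing each point in $Y_0$ independently with probability $p$. This process is again mixing, so its product with $\mu$ is ergodic. By the rank formula, almost surely some nonzero element of $H(M)$ vanishes on $Y_0$, and some nonzero element of $H(K\otimes M^{-1})$ vanishes on $Y_1$. Their product is a nonzero element of $H(K)$ that vanishes on $Y$, a contradiction.
\end{proof}

\subsection{The hyperbolic plane}
\begin{proof}[Proof of Proposition \ref{disc}]
We use the unit disc model. Put $F_z=\{u(z)\mid u\in H(T)\}$, the range of the Bergman kernel $k_f(z,z)$ of $T$.

If $u\in H(T)$ vanishes at $p$, then $u/(z-p)\in H(T)$. Let $r$ be the maximal dimension of $F_z$. Choose $u_1,\dots,u_r\in H(T)$ so that $u_1\wedge\dots\wedge u_r$ has the least possible order at $p$. If this order were positive, a linear combination would vanish at $p$, and dividing it by $z-p$ would lower the order. Thus $F$ is a subbundle of rank $r$, and $H(F)=H(T)$. The rank is almost surely constant when $\mu$ is ergodic.

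Let $A'$ be a line bundle on $X$ with a section $s$ that has simple zeros, and let $\tilde P\subset\HH$ be the zero set of $s$. For a subbundle $E$ of a family of bounded geometry, the kernel of evaluation of $H(E\otimes A')$ on $\tilde P$ is $sH(E)$. Hence
\begin{equation}\label{twist1}
h^0(E\otimes A')\leq h^0(E)+\operatorname{rank}E\cdot\deg A'.
\end{equation}
Conversely, let $\mathcal H\subset H(F\otimes A')$ be a closed equivariant family containing all products $uq$, where $u\in H(T)$ and $q$ is a bounded holomorphic section of $A'$. Taking $q=s/(z-p)$ for $p\in\tilde P$ shows that evaluation of $\mathcal H$ on $\tilde P$ has dense image. Taking $q=s$ shows that its kernel contains $sH(T)$. Hence
\begin{equation}\label{twist2}
\dim_\mu\mathcal H\geq h(\mu)+r\deg A'.
\end{equation}

(i) By (\ref{twist1}) and (\ref{twist2}), $\chi(F)\geq h^0(F\otimes A)-r\deg A\geq h(\mu)$.

(ii) In this part we divide dimensions and degrees by the area of the quotient surface. Then $\deg K^2=1/\pi$ for every cocompact surface group. Averaging a measure invariant under such a group over the quotient of $G=PSL_2(\R)$ does not change $h$. So it suffices to treat a $G$-invariant $\mu$ on $\M_\lambda$ for which $r$ is constant.

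Let $X_1\to X$ be an unramified covering of degree $n$, and let $X_2\to X_1$ be a double covering branched at two points. Write $X_2=\Gamma_2\backslash\HH$, and lift $X_2\to X$ to a holomorphic map $b:\HH\to\HH$. The Schwarz--Pick lemma and the compactness of $X_2$ give $\sup|db|<1$. So the image of $\mu$ under $f\mapsto f\circ b$ is a $\Gamma_2$-invariant measure on some $\M_{\lambda'}$ with $\lambda'<\lambda$. We must show that $h^0(b^*T)\geq h(\mu)-o(1)$ as $n\to\infty$.

By the Gauss--Bonnet theorem, the mean of $|db|^2$ over $X_2$ is
\[
\frac{2n(g-1)}{2n(g-1)+1}\longrightarrow1.
\]
By normal families, $b$ is therefore close to an isometry on large balls around most points of $X_2$.

Let $k'(x,y)$ be the Bergman kernel of $K^2$. It satisfies $|k'(x,y)|\leq Ce^{-2\,\mathrm{dist}(x,y)}$, which is integrable in $y$. The kernel $k_f$ is uniformly bounded by (\ref{mean}). Let $Q_b$ be the integral operator with kernel
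\[
k_f(b(x),b(y))\otimes k'(x,y).
\]
It is nonnegative, it is uniformly bounded by the Schur test, and its range lies in $H(b^*F\otimes K^2)$. Define $Q$ in the same way with $b$ replaced by the identity.

For $m\geq1$, the function
\[
\Theta_m(y_1,\dots,y_m)=\int\tr\big(k_f(y_1,y_2)\cdots k_f(y_m,y_1)\big)\,d\mu(f)
\]
is bounded, continuous and $G$-invariant. The normalized trace of $Q_b^m$ is the average over $x_1\in X_2$ of
\[
\int_{\HH^{m-1}}\Theta_m(b(x_1),\dots,b(x_m))\,k'(x_1,x_2)\cdots k'(x_m,x_1).
\]
By dominated convergence it tends to the normalized trace of $Q^m$. So the spectral measures converge vaguely on $(0,\infty)$, and
\begin{equation}\label{lsc}
\liminf_{n\to\infty}h^0(b^*F\otimes K^2)\geq\dim_\mu\overline{\operatorname{Im}Q}.
\end{equation}

Expanding both kernels in orthonormal bases shows that $\overline{\operatorname{Im}Q}$ is the closed span of the products $uq$ with $u\in H(T)$ and $q\in H(K^2)$. A bounded holomorphic section $q$ of $K^2$ is the pointwise limit of its pull-backs under $z\mapsto tz$ as $t\uparrow1$. These lie in $H(K^2)$ and are uniformly bounded. So $uq\in\overline{\operatorname{Im}Q}$ for bounded $q$ too.

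By (\ref{twist2}), the right side of (\ref{lsc}) is at least $h(\mu)+r/\pi$. Applying (\ref{twist1}) on $X_2$ gives $h^0(b^*T)\geq h^0(b^*F)\geq h(\mu)-o(1)$.
\end{proof}

\subsection{Finite coverings}
Let $\tilde X$ be the universal covering of $X$, with deck group $\tilde\Gamma$. We regard maps on $S$ as maps on $\tilde X$, and $D$ as a fundamental polygon in $\tilde X$.

Surface groups are flexibly stable, by \cite{LLM} for $g\geq2$ and by \cite{AP} for $g=1$. This means that an asymptotically multiplicative sequence $\tilde\Gamma\to\mathrm{Sym}(n_i)$ becomes a sequence of actions after adding $o(n_i)$ points and changing each permutation at $o(n_i)$ points. Such changes do not affect $\dim_\Sigma$, since $\Widim_\eps$ is subadditive under products.

We may therefore assume that $\Sigma$ comes from actions of $\tilde\Gamma$ on $[n_i]=\{1,\dots,n_i\}$. An element of $\tilde\Gamma$ fixes a proportion of points tending to $1$ if it is trivial in $\Gamma$, and to $0$ otherwise. Put
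\[
X_i=\tilde\Gamma\backslash(\tilde X\times[n_i]),\qquad p_a:\tilde X\to X_i,\quad p_a(z)=[z,a].
\]
Then $X_i$ is a possibly disconnected covering of $X$ of degree $n_i$, and $p_{\gamma a}=p_a\circ\gamma^{-1}$.

We call a sequence $\varphi_i\in\M_\lambda^{n_i}$ a \emph{model} if $n_i^{-1}\sum_ad(\varphi_i(\gamma a),\gamma\varphi_i(a))\to0$ for every $\gamma$. It has \emph{law} $\mu$ if $n_i^{-1}\sum_a\delta_{\varphi_i(a)}\to\mu$. Every model has a subsequence with a law, and the law is invariant.

\begin{lemma}\label{models}
(i) Every ergodic $\mu$ is the law of a model, for some $\Sigma$.

(ii) For every model there are smooth maps $f_i:X_i\to\PN$, with Lipschitz constants bounded in terms of $\lambda$, such that the average over $a$ of the distance between $f_i\circ p_a$ and $\varphi_i(a)$ tends to zero. Here the distance is a bounded metric for the $C^\infty_{loc}$ topology.
\end{lemma}

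\begin{proof}
(i) In the amenable case, use F{\o}lner sets as the sofic approximation and put $\varphi_i(\gamma)=\gamma f^{(i)}$. The mean ergodic theorem lets us choose $f^{(i)}$ so that the law is $\mu$.

For $S=\HH$ we use the theorem of Bowen and Tucker-Drob \cite{BT}: every measure preserving action of a surface group on a standard nonatomic probability space is a weak limit of actions that factor through finite groups. Applied to $(\M_\lambda,\mu)\times[0,1]$, it gives approximately equivariant maps from finite $\Gamma$-sets whose empirical measures tend to $\mu$. We make these $\Gamma$-sets asymptotically free by multiplying them by finite quotients of $\Gamma$.

(ii) Embed $\PN$ in a Euclidean space. Choose $0\leq\zeta\in C_c^\infty(\tilde X)$ whose translates sum to one, and define a map on $X_i$ by
\[
p_a(z)\longmapsto\sum_{\gamma\in\tilde\Gamma}\zeta(\gamma z)\,\varphi_i(\gamma a)(\gamma z).
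\]
It has uniformly bounded derivatives and the required approximation property.

Lift a fixed triangulation of $X$. All but $o(n_i)$ triangles are mapped into a fixed tubular neighborhood of $\PN$, and on them we compose with the nearest point projection. We extend over the remaining vertices, edges and triangles in turn. The Lipschitz constant stays bounded because $\PN$ is compact and simply connected. Finally we smooth the map near these triangles.
\end{proof}

Give $T_i=f_i^*T\PN$ the pulled-back metric and connection. The $(0,1)$-part of the connection makes $T_i$ a holomorphic bundle.

\begin{lemma}\label{spectral}
Take a model with law $\mu$ and a subbundle $F\subset T$, and let $\Pi$ be the pointwise projection onto $F^\perp$. There are measurable fields of Hermitian endomorphisms $0\leq\Pi_i\leq1$ of $T_i$, equal to zero if $F=T$, with the following property.

Fix $j\in\{0,1,2\}$. Let $\nu(\tau)$ be the $\mu$-dimension of the spectral subspace $[0,\tau]$ of $\dbar^*\dbar+\Pi$ on $T\otimes A^j$. Let $\nu_i(\tau)$ count the eigenvalues at most $\tau$ of $\dbar^*\dbar+\Pi_i$ on $T_i\otimes A^j$. Then $\nu(\tau)$ is finite, it decreases to $h^0(F\otimes A^j)$ as $\tau\downarrow0$, and for $\tau>0$,
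\[
h^0(F\otimes A^j)\leq\liminf_i\frac{\nu_i(\tau)}{n_i}\leq\limsup_i\frac{\nu_i(\tau)}{n_i}\leq\nu(\tau).
\]
\end{lemma}

\begin{proof}
Regard the fibers of $T$ and $T_i$ as subspaces of $\operatorname{End}(\C^{N+1})$. Approximate the measurable map $f\mapsto\Pi_f|_D\in L^2(D)$, in $L^2(\mu)$, by continuous maps with values in the fields between $0$ and $1$. On $p_a(D)$ use the value at $\varphi_i(a)$, compressed to $T_i$. If the approximation improves slowly enough with $i$, then $(f_i\circ p_a,\Pi_i\circ p_a)$, for uniformly random $a$, converges in distribution to $(f,\Pi_f)$ in $C^\infty_{loc}\times L^2_{loc}$.

Lift the operators to $\tilde X$. They are connection Laplacians with uniformly bounded potentials. By the Feynman--Kac formula, their heat kernels satisfy uniform Gaussian bounds and depend continuously on $(f,\Pi)$ in this topology.

The heat kernel on $X_i$ is obtained by summing over the stabilizer of $a$. The heat kernel on $S$ is obtained by summing over $\ker(\tilde\Gamma\to\Gamma)$. For most $a$ these subgroups agree on any given finite set. Hence
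\[
\frac1{n_i}\int e^{-t\tau}d\nu_i(\tau)\longrightarrow\int e^{-t\tau}d\nu(\tau)<\infty\qquad(t>0).
\]
The continuity theorem for Laplace transforms gives the claim, since the kernel of $\dbar^*\dbar+\Pi$ is $H(F\otimes A^j)$.
\end{proof}

\section{Deformation theory}

\subsection{The equation}
Let $f$ be a smooth Lipschitz map from a Riemann surface to $\PN$, and let $\ell\subset\C^{N+1}$ be the corresponding line bundle. Then $f^*T\PN=\mathrm{Hom}(\ell,\ell^\perp)$. A section $u$ of this bundle defines a map $f^u$, whose value is the graph of $u$. For $|u|,|u'|\leq1$, the distance $\dfs(f^u,f^{u'})$ is comparable to $|u-u'|$.

In the splitting $\ell\oplus\ell^\perp$, the trivial operator $\dbar$ has off-diagonal parts $\alpha:\ell\to\ell^\perp$ and $\beta:\ell^\perp\to\ell$. Here $\alpha=\dbar f$, and $\beta$ is bounded by the Lipschitz constant. The composition $\beta(u)=\beta\circ u$ is a scalar $(0,1)$-form.

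For a local section $\xi$ of $\ell$, the derivative $\dbar(\xi+u\xi)$ equals $(\alpha+\dbar u-\beta(u)u)\xi$ modulo the graph of $u$. Therefore, for $|u|\leq1$,
\begin{equation}\label{riccati}
|\dbar f^u|\ \text{ is comparable to }\ |\alpha+\dbar u-\beta(u)u|.
\end{equation}
Below, $\|\cdot\|$ is the $L^2$ norm on $X_i$, and constants do not depend on $i$.

\subsection{Proof of Proposition \ref{upper}}
Let $h_1>\sup h(\mu)$. The mean heat trace of $\dbar^*\dbar$ on $T$ is continuous in $\mu$, and it decreases to $h(\mu)$ as time tends to infinity. By compactness of the set of invariant measures, it is less than $h_1$ for all $\mu$ at one fixed time. So there is $\tau>0$ such that $\nu(\tau)<h_1$ for every $\mu$, where $\nu$ is taken with $F=T$ and $j=0$. We will choose $\kappa>0$ small in terms of $\tau$.

Fix $\eta>0$ and a small $\eps>0$. We may assume $s(\eps)>-\infty$. Along a subsequence there are $\eps$-separated sets $\mathcal X_i\subset\Map_i(\Omega_i,\delta_i)$, with $\Omega_i\uparrow\Gamma$ and $\delta_i\to0$, such that
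\[
\liminf_in_i^{-1}\log|\mathcal X_i|\geq s(\eps).
\]
Assign to each $\varphi\in\mathcal X_i$ the map $f_\varphi$ of Lemma \ref{models}. Then $\|\dbar f_\varphi\|^2=o(n_i)$ uniformly.

These maps are uniformly Lipschitz, so they fall into at most $C(\kappa)^{n_i}$ classes of uniform diameter at most $\kappa$. Take the largest class and a member $f_i$ of it. Pass to a subsequence along which the corresponding model has a law.

Every member of the class is $f_i^u$ with $\|u\|_\infty\leq C\kappa$. For two members, (\ref{riccati}) gives
\[
\|\dbar(u-u')\|\leq C\kappa\|u-u'\|+o(\sqrt{n_i}).
\]
Let $P$ be the spectral projection $[0,\tau]$ of $\dbar^*\dbar$ on $T_i$. By Lemma \ref{spectral} its complex rank is at most $h_1n_i$ for large $i$. If $C\kappa\leq\sqrt\tau/2$, then
\[
\|u-u'\|\leq2\|P(u-u')\|+o(\sqrt{n_i}).
\]
So the class splits into at most $(C\eps^{-1-\eta})^{2h_1n_i}$ groups, in each of which $\|u-u'\|\leq\eps^{1+\eta}\sqrt{n_i}$.

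For $f,f'\in\M_\lambda$, the chordal distance between $f$ and $f'$ is the norm of the holomorphic section $f\wedge f'$ of a bundle of bounded curvature. Thus (\ref{mean}) gives, for $\varphi,\varphi'$ in one group,
\[
\sum_ad(\varphi(a),\varphi'(a))^2\leq C\eps^{2+2\eta}n_i.
\]
In particular $d(\varphi(a),\varphi'(a))<\eps/2$ outside a set of at most $C\eps^{2\eta}n_i$ indices.

Truncating Taylor series on finitely many small discs partitions $\M_\lambda$ into at most $\exp(C|\log\eps|^2)$ cells of diameter less than $\eps$. Fix $\varphi'$. By separation, $\varphi$ is determined by its exceptional set and by the cells containing its values on that set. Altogether,
\[
s(\eps)\leq C+2h_1(1+\eta)|\log\eps|+C\eps^{2\eta}|\log\eps|^2,
\]
with $C$ independent of $\eps$. Now apply (\ref{metric}), and let $\eta\to0$ and $h_1\to\sup h(\mu)$. \qed

\subsection{Quadratic equations for deformations}
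Take $\mu$ and $F$ as in Proposition \ref{lower}, and fix $\lambda'<\lambda''<\lambda$. Choose a model in $\M_{\lambda'}$ with law $\mu$, and the associated $f_i$ and $\Pi_i$. On $C(X_i,\PN)$ we use the distance
\[
d_2(f,f')=n_i^{-1/2}\,\|\dfs(f,f')\|.
\]

\begin{lemma}\label{family}
For every $\eta>0$ there are $\eps>0$ and compact sets $Z_i\subset C(X_i,\PN)$ with the following properties.

(i) $\Widim_\eps(Z_i,d_2)\geq(2\chi(F)-\eta)n_i$ for large $i$.

(ii) For every neighborhood $\mathcal U$ of $\M_{\lambda''}$ in $C(\tilde X,\PN)$,
\[
\sup_{f\in Z_i}\#\{a\mid f\circ p_a\notin\mathcal U\}=o(n_i).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: linear data.}
By Lemma \ref{spectral} with $j=1$, there are $\tau_i\to0$ with $\nu_i(\tau_i)\geq(h^0(F\otimes A)-o(1))n_i$. Project the corresponding eigensections onto the holomorphic sections of $T_i\otimes A$. By (\ref{weitz}), this moves a unit vector in their span by at most $\sqrt{\tau_i}$. We obtain a space $V_i$ of holomorphic sections with
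\begin{equation}\label{V}
\begin{gathered}
\dim_\C V_i\geq(h^0(F\otimes A)-o(1))n_i,\\
\|\Pi_i^{1/2}v\|\leq o(1)\|v\|\qquad(v\in V_i).
\end{gathered}
\end{equation}
Next fix $\tau>0$ so small that the spectral subspace $U_i$ of $\dbar^*\dbar+\Pi_i$ on $T_i\otimes A^2$, for the interval $[0,\tau]$, satisfies
\[
\dim_\C U_i\leq(h^0(F\otimes A^2)+\eta/8)n_i
\]
for large $i$.

On $A\to X_i$, the operator $\mathcal G=\dbar^*(\dbar\dbar^*)^{-1}$ is a right inverse of $\dbar$. By (\ref{weitz}) it is uniformly bounded on $L^2$. It is also uniformly bounded on $L^\infty$, as in \cite{T1}. Indeed, if $\dbar\dbar^*\xi=\theta$, then (\ref{weitz}) at a maximum of $|\xi|$ gives $\|\xi\|_\infty\leq\|\theta\|_\infty$. Interior elliptic estimates then bound $\nabla\xi$.

\emph{Step 2: the equations.}
For $v=(v_1,v_2)\in V_i^2$ define
\[
\psi_j=s_j-\mathcal G(\beta(v_j)),\qquad w=\psi_2v_1-\psi_1v_2.
\]
Thus $\dbar\psi_j=-\beta(v_j)$, and $w$ is a section of $T_i\otimes A^2$. We impose the condition
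\begin{equation}\label{quadrics}
w\perp U_i.
\end{equation}
It consists of $\dim_\C U_i$ complex polynomial equations in $v$ of degree at most two, and $v=0$ is a solution.

Suppose $\|v\|_\infty\leq\kappa$, where $\kappa$ is small. Then $|\psi|^2=|\psi_1|^2+|\psi_2|^2$ is bounded above and away from zero. Define a section of $T_i$ by
\[
u=\frac{\bar\psi_1v_1+\bar\psi_2v_2}{|\psi|^2}.
\]
We have $|u|\leq C\kappa$ and
\begin{equation}\label{division}
v_1-\psi_1u=\frac{\bar\psi_2w}{|\psi|^2},\qquad v_2-\psi_2u=-\frac{\bar\psi_1w}{|\psi|^2}.
\end{equation}
Moreover
\[
\dbar w=\beta(v_1)v_2-\beta(v_2)v_1.
\]
This bilinear expression vanishes when $(v_1,v_2)$ is replaced by $(\psi_1u,\psi_2u)$. So (\ref{division}) gives $|\dbar w|\leq C\kappa|w|$. If (\ref{quadrics}) holds, then by (\ref{V}),
\[
\tau\|w\|^2\leq\|\dbar w\|^2+\|\Pi_i^{1/2}w\|^2\leq C\kappa^2\|w\|^2+o(n_i).
\]
Taking $C\kappa^2\leq\tau/2$, we obtain
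\begin{equation}\label{small}
\|w\|^2=o(n_i),
\end{equation}
uniformly over these solutions.

\emph{Step 3: width.}
On discs of a fixed size, $T_i\otimes A$ has unitary frames with uniformly bounded connection forms. So its holomorphic sections satisfy uniform interior H\"older estimates. Hence there is a finite set $P\subset X$, whose preimage in $X_i$ we call $P_i$, such that
\[
\|v\|_\infty\leq2\max_{P_i}|v|,\qquad\sum_{P_i}|v|^2\leq C\|v\|^2.
\]
Evaluation on $P_i$, in unitary bases, embeds $V_i^2$ in $\C^m$ with $m=2N|P|n_i$. Multiply these coordinates by a fixed constant so that $v\in\mathbb D^m$ implies $\|v\|_\infty\leq\kappa$.

The linear equations of $V_i^2$, together with (\ref{quadrics}), form a system of $m-k$ equations, where
\[
k=2\dim_\C V_i-\dim_\C U_i\geq(\chi(F)-\eta/4)n_i
\]
for large $i$. Let $W_i$ be its solution set in $\mathbb D^m$. By Proposition \ref{width}, there is $\eps_1>0$ such that
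\[
\Widim_{\eps_1}(W_i)\geq(2\chi(F)-\eta)n_i
\]
for large $i$. Put $Z_i=\{f_i^u\mid v\in W_i\}$.

For two solutions we have $\|\psi-\psi'\|\leq C\|v-v'\|$. So (\ref{division}) and (\ref{small}) give
\[
\|v-v'\|\leq C\|u-u'\|+C\kappa\|v-v'\|+o(\sqrt{n_i}).
\]
For small $\kappa$ the middle term is absorbed. Thus there is $\eps>0$ such that, for large $i$, every $\eps$-embedding of $(Z_i,d_2)$ induces an $\eps_1$-embedding of $W_i$. This proves (i).

\emph{Step 4: local limits.}
Suppose that (ii) fails for a sequence of solutions. By (\ref{small}) and Lemma \ref{models}, along a subsequence we can choose $a_i$ with $f_i^u\circ p_{a_i}\notin\mathcal U$ such that:
\begin{itemize}
\item $f_i\circ p_{a_i}$ converges in $C^\infty_{loc}$ to some $f\in\M_{\lambda'}$;
\item $w\circ p_{a_i}\to0$ in $L^2_{loc}$;
\item the stabilizers of $a_i$ converge to $\ker(\tilde\Gamma\to\Gamma)$.
\end{itemize}
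The sections $v_j,\psi_j$ and their $\dbar$-derivatives are bounded. So a further subsequence converges locally uniformly, and the limits descend to $S$.

In the limit $\alpha=0$ and $w=0$, so $v_j=\psi_ju$. Where $\psi_j\neq0$,
\[
\dbar u=-\frac{v_j\,\dbar\psi_j}{\psi_j^2}=\beta(u)u.
\]
By (\ref{riccati}), $f^u$ is holomorphic on $S$. It is within $C\kappa$ of $f$ everywhere, so the Cauchy estimate gives $|df^u|\leq\lambda'+C\kappa$. This is at most $\lambda''$ if $\kappa$ was chosen small enough. Thus the maps $f_i^u\circ p_{a_i}$ converge to a point of $\M_{\lambda''}$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}
The maps in $Z_i$ are only approximately holomorphic. It remains to transfer their width to $\M_\lambda$. Fix $\eta$, and take $\eps$ and $Z_i$ from Lemma \ref{family}.

\emph{The amenable case.}
We adapt the argument of \cite[Section 3]{Li}. Put $\Delta=\dim(\M_{\lambda''}:\Gamma)$, and let $\eps'>0$ be small.

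The Rokhlin lemma for sofic approximations \cite[Lemma 4.6]{KL} provides finitely many finite sets $\Omega_k\subset\Gamma$, as invariant as we wish, with the following property. For large $i$ there are $C_k\subset[n_i]$ such that the points $\sigma_i(\gamma)c$, with $\gamma\in\Omega_k$ and $c\in C_k$, are distinct and number at least $(1-\eps')n_i$. Since $\Gamma$ is infinite, we may assume
\[
\Widim_{\eps'}(\M_{\lambda''},d_{\Omega_k})+1\leq(\Delta+\eta)|\Omega_k|.
\]
Choose optimal $\eps'$-embeddings $\M_{\lambda''}\to Y_k$. Extend them to $2\eps'$-embeddings of a neighborhood of $\M_{\lambda''}$ in $C(\tilde X,\PN)$. Here $d_{\Omega_k}$ is extended as a pseudometric, using lifts to $\tilde\Gamma$.

Use a cutoff function as the cone coordinate to extend each of them to a map $\Phi_k$ from all of $C(\tilde X,\PN)$ to the cone over $Y_k$. We take the cutoff equal to one on a smaller neighborhood $\mathcal U$. The map
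\[
f\longmapsto\big(\Phi_k(f\circ p_c)\big)_{k,\ c\in C_k}
\]
sends $Z_i$ to a polyhedron of dimension at most $(\Delta+\eta)n_i$.

Two maps $f,f'$ in one fiber are $2\eps'$-close on every tile for which $f\circ p_c\in\mathcal U$. By Lemma \ref{family}(ii), only $o(n_i)$ tiles are exceptional. So the fibers have $d_2$-diameter at most $C\sqrt{\eps'}$, which is less than $\eps$ for small $\eps'$. Lemma \ref{family}(i) now gives $\Delta+\eta\geq2\chi(F)-\eta$. Let $\eta\to0$.

\emph{The hyperbolic case.}
We claim that for each compact $D'\subset\HH$ and each $\eps'>0$, there is a continuous map
\[
\mathcal R:C(\HH,\PN)\to\M_\lambda
\]
such that $\max_{D'}\dfs(\mathcal Rf,f)<\eps'$ for all $f$ in a neighborhood of $\M_{\lambda''}$.

Use the disc model. Choose $t<t'<1$ such that $f(tz)$ is within $\eps'/2$ of $f(z)$ on $D'$, for all $f\in\M_{\lambda''}$. The maps to $\PN$ that are continuous on $\{|z|\leq t'\}$ and holomorphic inside form a Banach manifold \cite{Fo}, hence an absolute neighborhood retract. So the restriction map from $\M_{\lambda''}$ to this manifold extends to a continuous map $f\mapsto\hat f$ on a neighborhood.

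After shrinking the neighborhood, we have $|d\hat f|\leq\lambda$ on $\{|z|\leq t\}$. We may also assume $\hat f(0)=f(0)$, by composing with the rotation along the short geodesic between these points. Let $\theta$ be a cutoff function supported in the neighborhood and equal to one near $\M_{\lambda''}$. Put
\[
(\mathcal Rf)(z)=\hat f(t\theta(f)z),
\]
and let $\mathcal Rf$ be the constant $f(0)$ outside the neighborhood. The Schwarz--Pick lemma gives $\mathcal Rf\in\M_\lambda$. This proves the claim.

Given $\Omega$ and $\delta$, take $D'\supset D\cup\Omega^{-1}D$ and take $\eps'$ small in terms of $\delta$ and $\eps$. For $f\in Z_i$ put $\varphi_f(a)=\mathcal R(f\circ p_a)$. This depends continuously on $f$. By Lemma \ref{family}(ii), for large $i$ we have $\varphi_f\in\Map_i(\Omega,\delta)$ and
\[
d_2(f,f')\leq C_0\,d_\infty(\varphi_f,\varphi_{f'})+\eps/2,
\]
where $C_0$ is the square root of the area of $X$. Therefore
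\[
\Widim_{\eps/2C_0}(\Map_i(\Omega,\delta),d_\infty)\geq(2\chi(F)-\eta)n_i.
\]
The scale $\eps/2C_0$ does not depend on $\Omega$ or $\delta$. Hence $\dim_\Sigma(\M_\lambda:\Gamma)\geq2\chi(F)-\eta$, and we let $\eta\to0$. \qed

\section{Remark on the restrictions in Theorem \ref{amenable}}

\begin{proposition}
For each $g\geq2$, the number $2g-2$ in Theorem \ref{amenable} cannot be replaced by a smaller number independent of $N$.
\end{proposition}

\begin{proof}
Let $\rho'<2g-2$, and choose $a>0$ with $\rho'<2a<2g-2$. Let $X$ be a double covering of a flat torus $\C/\Gamma$ of area $a$, branched at $2g-2$ points. Let $S\to\C$ be the induced double covering. Give $X$ a smooth conformal metric that dominates the pull-back of the flat metric and has area $a'$, where $2a\leq a'<a+g-1$.

Then $\rho(1)\leq a'$. Also $\M_1$ contains a copy of $\M(\PN)$, so
\[
\dim(\M_1:\Gamma)\geq2(N+1)\,a\,e(\PN).
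\]
Since $e(\PN)\to1$ as $N\to\infty$ (see \cite{T1}), this exceeds $2(N+1)a'-2N(g-1)$ for large $N$. So the upper bound fails with $\rho'$ in place of $\rho_*$.
\end{proof}

\begin{proposition}
There is a doubly periodic smooth conformal metric on $\C$ for which $\dim(\M_1:\Gamma)<4\rho(1)$ when $N=1$. Thus the exceptional values of $\lambda$ do occur.
\end{proposition}

\begin{proof}
Choose an elliptic function $f_0$, of degree $n$ on $\C/\Gamma$, that maps a closed disc $B\subset\C/\Gamma$ conformally onto a spherical cap larger than a hemisphere. Any nonconstant elliptic function has this property after a suitable M\"obius transformation. Write $f_0^*\omega=w_0\,dxdy$.

We claim that there is $c>0$ with the following property. If $f$ is holomorphic on $B$ and $f^*\omega=w\,dxdy$ with $w\leq w_0$, then either $w=w_0$ or $\int_B(w_0-w)\geq c$.

Take a smaller closed disc $B'$ in the interior of $B$ whose image is still a cap larger than a hemisphere. The Dirichlet problem $-\Delta\xi=\Lambda w_0\xi$ on $B'$ has a positive solution with $\Lambda<8\pi$. If $\int_B(w_0-w)$ is small, then normal families show that $p=\log(w_0/w)\geq0$ is uniformly small on $B'$. Liouville's equation then gives
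\[
-\Delta p=8\pi w_0(1-e^{-p})\geq\Lambda'w_0p
\]
for some $\Lambda'>\Lambda$. By Green's formula, $\Lambda'\int_{B'}w_0p\xi\leq\Lambda\int_{B'}w_0p\xi$. So $p=0$ on $B'$, and $w=w_0$ by analyticity. This proves the claim.

Now choose a smooth conformal metric on $\C/\Gamma$ whose area form dominates $f_0^*\omega$, agrees with it on $B$, and has total mass at most $n+c/2$. Then $\M_1$ is the disjoint union of two closed invariant sets.

The first consists of the rotations of $f_0$. It has mean dimension zero, and it shows that $\rho(1)\geq n$. The second consists of curves with energy at most $n-c/2$ in every fundamental domain. By Propositions \ref{upper} and \ref{clifford}, its mean dimension is at most $4n-2c$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{width}}

Here $C$ denotes absolute constants. We may assume $k\geq1$. Let $Z_0$ be an irreducible component of $Z$ through the origin. Its dimension is at least $k$, and we replace $k$ by this dimension. Let $0<\delta<1$ be a number to be chosen in terms of $\eta$.

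\emph{Step 1: many separated points.}
For $I\subset\{1,\dots,m\}$ with $|I|=k$, let $dV_I$ be the pull-back of the volume form under the coordinate projection to $\C^I$. Take $r\in[e^{-1},1]^m$ and an integer $p\geq2$. Put $w_j=(z_j/r_j)^p$ and $t_j=|w_j|^2$.

Near the origin, $\log|w|=p\log|z|+O(1)$. Demailly's monotonicity and comparison theorems for Lelong numbers \cite[Chapter III, \S\S5,\,7]{De} therefore give
\[
p^k\leq\int_{Z_0\cap\{|w|<1\}}\Big(\frac{\sqrt{-1}}{2\pi}\partial\dbar|w|^2\Big)^k.
\]
Since $|dw_j/dz_j|^2\leq p^2e^2t_j^{1-1/p}$, it follows that
\[
p^k\leq k!\Big(\frac{p^2e^2}{\pi}\Big)^k\sum_I\int_{Z_0\cap\mathbb D^m}1_{\{\sum_{j\in I}t_j<1\}}\prod_{j\in I}t_j^{1-1/p}\,dV_I.
\]
Average over $\log r_j\in[-1,0]$, using $|d\log r_j|=dt_j/(2pt_j)$. As $p\to\infty$, the integral of $\prod t_j^{-1/p}$ over the standard $k$-simplex tends to $1/k!$. We obtain
\[
\sum_I\int_{Z_0\cap\mathbb D^m}dV_I\geq(2\pi/e^2)^k.
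\]
There are at most $2^m$ sets $I$, and $\deg Z_0\leq2^m$ by B\'ezout's theorem. So some coordinate projection of $Z\cap\mathbb D^m$ to $\C^k$ has volume at least $C^{-m}$.

A ball of radius $4\delta\sqrt m$ in $\C^k$ has volume at most $C^m\delta^{2k}$. Hence $Z\cap\mathbb D^m$ contains at least $C^{-m}\delta^{-2k}$ points at mutual Euclidean distance at least $4\delta\sqrt m$.

\emph{Step 2: few normal directions.}
We use Vitushkin's method of counting cubes; see \cite{YC}. Identify $\C^m$ with $\R^{2m}$. Let $q_0$ be the sum of the squared moduli of the defining polynomials, and let $q_j=|z_j|^2$ for $1\leq j\leq m$. For generic $c_0>0$ and $c_1,\dots,c_m\in(1,2)$, put
\[
Y=\{x\mid q_j(x)\leq c_j\text{ for }0\leq j\leq m\}\supset Z\cap\mathbb D^m.
\]
By Sard's theorem, at each $x\in Y$ the gradients of those $q_j$ with $q_j(x)=c_j$ are linearly independent. Call their span the normal space at $x$.

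For $J\subset\{0,\dots,m\}$, let $N_J\subset\R^{4m}$ be the set of pairs $(x,\xi)$ such that $x\in Y$, $q_j(x)=c_j$ for $j\in J$, and $\xi$ is in the span of the $\nabla q_j(x)$, $j\in J$. This set is closed and lies in a submanifold of dimension $2m$.

After introducing multipliers and slack variables, $N_J$ is the projection of a real algebraic set in at most $8m$ variables, defined by equations of degree at most four. By Milnor's bound \cite{Mi}, its intersection with any affine subspace has at most $C^m$ components.

Take a cubical grid of side $\delta$ in general position, so that no flat of the grid of codimension greater than $2m$ meets $N_J$. If a closed cube meets $N_J$, consider a face of least dimension that meets $N_J$. The boundary of this face misses $N_J$. So the interior of the face contains a whole component of the intersection of $N_J$ with the flat spanned by the face.

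A face belongs to at most $2^{4m}$ cubes. By volume comparison, at most $C^m\delta^{-2m}$ flats of codimension at most $2m$ come within distance $C\sqrt m$ of the origin. Summing over $J$, we find that at most $C^m\delta^{-2m}$ cubes meet
\[
\bigcup_JN_J\cap\{|\xi|=\sqrt m\}.
\]
Consider the open balls of radius $\delta\sqrt m$ around the points found in Step 1. The projection of a cube to the $x$-space meets at most one of them. So one such ball $B$, with center $x_0$, has at most $C^m\delta^{2k-2m}$ of these cubes above it. The unit normal vectors at the points of $Y\cap B$ are therefore covered by at most $C^m\delta^{2k-2m}$ sets of diameter at most $2\delta$.

\emph{Step 3: a section over a ball.}
Let $n=\lfloor2k-\eta m\rfloor$, which we may assume positive. Let $E\subset\R^{2m}$ be a uniformly random subspace of dimension $n$. A fixed unit vector lies within $3\delta$ of $E$ with probability at most $2^m(3\delta)^{2m-n}$. To see this, fix $E$ instead, and note that the product of the unit balls of $E$ and $E^\perp$ lies in the ball of radius $\sqrt2$.

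So the probability that some unit normal vector over $Y\cap B$ lies within $\delta$ of $E$ is at most
\[
C^m\delta^{2k-n}\leq(C\delta^\eta)^m.
\]
Choose $\delta$ with $C\delta^\eta<1$, and fix an $E$ for which this event does not occur.

Let $P_E$ be the orthogonal projection onto $E$. At each $x\in Y\cap B$, the restriction of $P_E$ to the orthogonal complement of the normal space has a right inverse of norm at most $1/\delta$. Extend this right inverse to a neighborhood of $x$, keeping it annihilated by the same differentials $dq_j$. Take the neighborhood so small that the other inequalities defining $Y$ are strict on it.

A partition of unity now gives a smooth family of linear maps $H_x:E\to\R^{2m}$ near $Y\cap B$ with
\[
P_EH_x=\mathrm{id},\qquad\|H_x\|\leq2/\delta,\qquad dq_j(x)H_x=0\ \text{ whenever }q_j(x)=c_j.
\]
Let $y\in E$ with $|y|\leq\delta^2\sqrt m/4$. The integral curve of $x\mapsto H_xy$ from $x_0$ stays in $Y\cap B$ up to time one. Its endpoint $x(y)$ is continuous in $y$, and $P_E(x(y)-x_0)=y$. Thus $y\mapsto x(y)$ does not decrease distances. Gromov's inequality for balls gives
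\[
\Widim_{\delta^2/8}(Y)\geq n
\]
for the normalized distance.

Finally, $Y$ shrinks to $Z\cap\mathbb D^m$ as $(c_0,\dots,c_m)\to(0,1,\dots,1)$. So any $\delta^2/16$-embedding of $Z\cap\mathbb D^m$ extends to a $\delta^2/8$-embedding of some such $Y$. The proposition holds with $\eps=\delta^2/16$. \qed

\begin{thebibliography}{LWW}

\bibitem[AP]{AP} G. Arzhantseva and L. P\u aunescu, Almost commuting permutations are near commuting permutations, J. Funct. Anal. 269 (2015), 745--757.

\bibitem[At]{At} M. F. Atiyah, Elliptic operators, discrete groups and von Neumann algebras, Ast\'erisque 32--33 (1976), 43--72.

\bibitem[BT]{BT} L. Bowen and R. D. Tucker-Drob, On a co-induction question of Kechris, Israel J. Math. 194 (2013), 209--224.

\bibitem[Co]{Co} A. Connes, Sur la th\'eorie non commutative de l'int\'egration, Lecture Notes in Math. 725, Springer, 1979, 19--143.

\bibitem[De]{De} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.

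\bibitem[Fo]{Fo} F. Forstneri\v c, Manifolds of holomorphic mappings from strongly pseudoconvex domains, Asian J. Math. 11 (2007), 113--126.

\bibitem[Gr]{Gr} M. Gromov, Topological invariants of dynamical systems and spaces of holomorphic maps: I, Math. Phys. Anal. Geom. 2 (1999), 323--415.

\bibitem[KL]{KL} D. Kerr and H. Li, Soficity, amenability, and dynamical entropy, Amer. J. Math. 135 (2013), 721--761.

\bibitem[LLM]{LLM} N. Lazarovich, A. Levit and Y. Minsky, Surface groups are flexibly stable, arXiv:1901.07182.

\bibitem[Li]{Li} H. Li, Sofic mean dimension, Adv. Math. 244 (2013), 570--604.

\bibitem[LW]{LW} E. Lindenstrauss and B. Weiss, Mean topological dimension, Israel J. Math. 115 (2000), 1--24.

\bibitem[LWW]{LWW} C. Liu, C. Wang and W. Wu, Mean dimension of Brody curves and the geometry of rational curves, arXiv:2612.29364.

\bibitem[Lu]{Lu} W. L\"uck, Approximating $L^2$-invariants by their finite-dimensional analogues, Geom. Funct. Anal. 4 (1994), 455--481.

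\bibitem[Ly]{Ly} R. Lyons, Determinantal probability measures, Publ. Math. IH\'ES 98 (2003), 167--212.

\bibitem[MT]{MT} S. Matsuo and M. Tsukamoto, Brody curves and mean dimension, J. Amer. Math. Soc. 28 (2015), 159--182.

\bibitem[Mi]{Mi} J. Milnor, On the Betti numbers of real varieties, Proc. Amer. Math. Soc. 15 (1964), 275--280.

\bibitem[T1]{T1} M. Tsukamoto, Deformation of Brody curves and mean dimension, arXiv:0712.0266.

\bibitem[T2]{T2} M. Tsukamoto, Remark on energy density of Brody curves, arXiv:1202.1373.

\bibitem[T3]{T3} M. Tsukamoto, Mean dimension of the dynamical system of Brody curves, Invent. Math. 211 (2018), 935--968.

\bibitem[YC]{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
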